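\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\mC}{\mathbb C}

\title{A short proof of the quantum-classical duality\\ for Gaudin magnets with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vasilyev, Zabrodin and Zotov proved that the Calogero-Moser Lax matrices of types B, C and D become nilpotent when the velocities are replaced by the Bethe ansatz eigenvalues of the Gaudin Hamiltonians with boundary. We give an elementary proof that treats the three types at once and uses neither determinants nor induction. A nonzero eigenvalue of the Lax matrix would produce a nonzero polynomial with more zeros than its degree.
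\end{abstract}

\section{Introduction: duality and polynomials}

The quantum-classical duality turns the spectral problem of a Gaudin magnet into a question about a classical Calogero-Moser system. One places the particles at the marked points of the magnet and gives them velocities equal to the eigenvalues of the Gaudin Hamiltonians. The classical integrals of motion then take prescribed values, which are zero if the magnet has no twist.

For the root system A this was established by Mukhin, Tarasov and Varchenko \cite{MTV}, using their description of the Bethe algebra, and by Gorsky, Zabrodin and Zotov \cite{GZZ}, using a determinant identity. The case of the root systems B, C and D, in which the magnet has a boundary, is the main theorem of Vasilyev, Zabrodin and Zotov \cite{VZZ}. Their proof starts from the factorization formulae of \cite{VZ}. It then establishes two determinant identities by induction on the number of Bethe roots, comparing the first and second order poles of both sides. The cancellations of residues are the hard part, and they are sketched in \cite{VZZ} for one of the two identities. The supersymmetric extension \cite{VZZ2} relies on the same identities. More recently, Koroteev, Shim and Singh \cite{KSS} used $q$-opers to relate open XXZ chains to trigonometric Ruijsenaars-Schneider systems of these types.

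Our argument is easiest to see for the untwisted \underline{model of type A}. Put $P(u)=\prod_{i=1}^N(u-q_i)$, and let $Q(u)=\prod_{\ga=1}^M(u-\mu_\ga)$ be the polynomial of the Bethe roots. The Bethe equations say that $P'/P=Q''/Q'$ at the zeros of $Q$. Write an eigenvector of the Lax matrix as $v_i=a(q_i)/P'(q_i)$, where $a$ is a polynomial of degree less than $N$. The eigenvalue equation becomes
\[
 Q\,(a'-\la a)-Q'a=Pb ,
\]
where $b$ is a polynomial of degree less than $M$, and $b\neq0$ if $\la\neq0$. This relation and its derivative, combined with the Bethe equations, give $b'=\la b$ at all $M$ zeros of $Q$. That is impossible unless $\la=0$.

{\bf The aim of this paper} is to prove the theorem of \cite{VZZ} in the same way. The boundary is taken into account by replacing the derivative with the rank one Dunkl operator \cite{Dunkl}. The proof uses no result of the papers cited above.

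Several ingredients are known. The matrix with off-diagonal entries $1/(x-y)$ is Calogero's representation of the derivative by Lagrange interpolation \cite{Calogero}. For $M=0$ the Lemma of Section 4 amounts to the factorization formulae of \cite{VZ}, whose triangular factors are the matrices of the Dunkl operator in the monomial basis. (For the construction of Lax matrices from many-variable Dunkl operators see \cite{Chalykh}.) Writing equations of Bethe type through $Q''/Q'$ goes back to Stieltjes. The passage from $a$ to $b$ is given by a Cauchy matrix, which in type A intertwines the Lax matrices of the discrete time Calogero-Moser model \cite{NP}. The idea of moving from the particles to the Bethe roots is that of \cite{GZZ,VZZ}. What we add is to move a single eigenvector, by one division of polynomials, instead of the whole characteristic polynomial.

Sections 2 and 3 fix the classical and the quantum data. Section 4 contains the theorem and its proof. The appendix, which is not needed for the theorem, derives the determinant identities of \cite{VZZ} from the same computation.

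\section{Lax matrices for the root systems B, C and D}

The Lax matrix of the rational Calogero-Moser model \cite{OP}, in the normalization of \cite{VZZ}, is
\begin{equation}\label{lax}
 L=\begin{pmatrix} A&B&C\\ -B&-A&-C\\ -C^T&C^T&0\end{pmatrix},
\end{equation}
where, for $i,j=1,\ldots,N$,
\[
 A_{ij}=\dot q_i\,\delta_{ij}+\frac{g_2(1-\delta_{ij})}{q_i-q_j}\,,\qquad
 B_{ij}=\frac{g_4\,\delta_{ij}}{\sqrt2\,q_i}+\frac{g_2(1-\delta_{ij})}{q_i+q_j}\,,\qquad
 C_i=\frac{g_1}{q_i}\,.
\]
If $g_1=0$, the last row and column are deleted. The integrals of motion are the traces of the powers of $L$. The following table lists the coupling constants and the size $n$ of $L$, together with two abbreviations, $\eps=(-1)^n$ and $\ka$:
\begin{equation}\label{table}
\begin{array}{c|ccc|ccc}
 &g_1&g_2&g_4&n&\eps&\ka\\ \hline
 {\rm B}_N&\sqrt2\,\hbar&\hbar&0&2N+1&-1&1/2\\
 {\rm C}_N&0&\hbar&\sqrt2\,\hbar\,\xi&2N&+1&\xi-1/2
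\end{array}
\end{equation}
Here $\xi\in\mC$ is arbitrary. Type ${\rm D}_N$ is the case $\xi=0$ of type ${\rm C}_N$, and we treat it as such throughout. The velocities substituted below are proportional to $\hbar$, and hence so is $L$. We therefore set $\hbar=1$.

\paragraph{Nodes.} We label the rows and columns of $L$ by the \emph{nodes} $q_1,\ldots,q_N,-q_1,\ldots,-q_N$, followed by $0$ in type B. Let $X$ be the set of nodes and put
\[
 P(u)=\prod_{x\in X}(u-x)\,,\qquad\hbox{so that}\quad P(-u)=\eps P(u)\,.
\]
In type B we multiply the last row of $L$ by $\sqrt2$ and divide the last column by $\sqrt2$. This conjugation does not affect the spectrum, and we keep the notation $L$. The diagonal entry at $\pm q_i$ is $\pm\dot q_i$. In the row of a node $x\neq0$ the other entries are
\begin{equation}\label{off}
 L_{xy}=\frac1{x-y}\quad(y\neq\pm x)\,,\qquad
 L_{x,-x}=\frac1{2x}+\frac{\eps\ka}{x}\,.
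\end{equation}
Indeed, the last expression equals $\xi/x$ in type C and $0$ in type B. The remaining row in type B is
\begin{equation}\label{row0}
 L_{00}=0\,,\qquad L_{0y}=-\frac2y\quad(y\neq0)\,.
\end{equation}

\section{Bethe equations for the Gaudin model with boundary}

We take the particle coordinates $q_i$ as the marked points. The Gaudin Hamiltonians with boundary \cite{Hikami,VZZ} act on $(\mC^2)^{\otimes N}$ as
\[
 {\bf H}_i=\frac{\xi\sigma_3^{(i)}}{q_i}+\sum_{k\neq i}
 \Big(\frac{{\bf P}_{ik}}{q_i-q_k}+\frac{\sigma_3^{(i)}{\bf P}_{ik}\sigma_3^{(i)}}{q_i+q_k}\Big),
\]
where ${\bf P}_{ik}$ permutes two tensor factors. This magnet corresponds to types C and D. For type B one takes $\xi=0$ and adds one more site at the origin. The eigenvalues given by the Bethe ansatz are
\begin{equation}\label{H}
 H_i=\frac{\theta}{q_i}+\sum_{k\neq i}^N\Big(\frac1{q_i-q_k}+\frac1{q_i+q_k}\Big)
 -\sum_{\ga=1}^M\Big(\frac1{q_i-\mu_\ga}+\frac1{q_i+\mu_\ga}\Big),
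\end{equation}
with $\theta=\xi$ in type C and $\theta=2$ in type B. The Bethe equations, for $\ga=1,\ldots,M$, are
\begin{equation}\label{BE}
 \frac{2\zeta}{\mu_\ga}+\sum_{k=1}^N\Big(\frac1{\mu_\ga-q_k}+\frac1{\mu_\ga+q_k}\Big)
 =\frac2{\mu_\ga}+\sum_{c\neq\ga}^M\Big(\frac2{\mu_\ga-\mu_c}+\frac2{\mu_\ga+\mu_c}\Big),
\end{equation}
with $\zeta=\xi$ in type C and $\zeta=1$ in type B, where the term $2/\mu_\ga$ on the left comes from the extra site. As usual, no denominator in (\ref{H}), (\ref{BE}) is allowed to vanish. This means that the $2N+2M$ numbers $\pm q_i$, $\pm\mu_\ga$ are distinct, and in particular nonzero.

\paragraph{Polynomial form.} The even polynomial
\[
 Q(u)=\prod_{\ga=1}^M(u^2-\mu_\ga^2)
\]
has $2M$ simple zeros, none of which is a node or the origin. After the substitution $\dot q_i=H_i$, the diagonal entries of $L$ are
\begin{equation}\label{diag}
 L_{xx}=\frac{\ka}{x}+\sum_{y\in X\setminus\{x\}}\frac1{x-y}-\frac{Q'(x)}{Q(x)}\,,\qquad x\neq0\,.
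\end{equation}
For $x=q_i$ this is (\ref{H}), because the node $y=-x$ contributes $1/(2x)$ and, in type B, the node $y=0$ contributes $1/x$. For $x=-q_i$ both sides change sign.

Next, at a zero $\mu$ of $Q$ we have $Q''(\mu)/Q'(\mu)=\sum_{\nu\neq\mu}2/(\mu-\nu)$, where $\nu$ runs over the other zeros. Thus the right hand side of (\ref{BE}) is $Q''/Q'+1/\mu$ at $\mu=\mu_\ga$. The left hand side is $P'/P+2\xi/\mu$ in type C and $P'/P+1/\mu$ in type B. So the Bethe equations read
\begin{equation}\label{BEQ}
 \frac{P'(\mu)}{P(\mu)}-\frac{Q''(\mu)}{Q'(\mu)}=-\frac{(1+\eps)\ka}{\mu}
 \qquad\hbox{whenever}\quad Q(\mu)=0\,.
\end{equation}
The zeros $-\mu_\ga$ are included, since both sides are odd in $\mu$.

\section{The duality and its proof}

\noindent{\bf Theorem} \cite{VZZ}{\bf .} {\em Let $L$ be the Lax matrix (\ref{lax}) of type ${\rm B}_N$, ${\rm C}_N$ or ${\rm D}_N$, with the coupling constants (\ref{table}) and the velocities $\dot q_i=H_i$ from (\ref{H}). If $\mu_1,\ldots,\mu_M$ satisfy the Bethe equations (\ref{BE}), then every eigenvalue of $L$ is zero. Consequently, all the integrals of motion vanish.}

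\medskip

In \cite{VZZ} it is assumed that $M\leq[N/2]$. We do not need this restriction.

\paragraph{The Lax matrix on polynomials.} The rank one Dunkl operator is
\[
 T_\ka f(u)=f'(u)+\ka\,\frac{f(u)-f(-u)}{u}\,.
\]
For any value of $\ka$ it maps polynomials to polynomials and lowers the degree. By Lagrange interpolation, every vector $v\in\mC^X$ has the form
\begin{equation}\label{va}
 v_x=\frac{a(x)}{P'(x)}\,,\qquad\hbox{where}\quad
 a(u)=\sum_{y\in X}v_y\,\frac{P(u)}{u-y}
\end{equation}
is a polynomial of degree less than $n$. This is a bijection between vectors and such polynomials.

\medskip

\noindent{\bf Lemma.} {\em Whether or not the Bethe equations hold, for every $x\in X$ we have}
\begin{equation}\label{lemma}
 (Lv)_x=\frac1{P'(x)}\Big(T_\ka a(x)-\frac{Q'(x)}{Q(x)}\,a(x)\Big).
\end{equation}

\noindent{\em Proof.} Differentiating the formula for $a(u)$ at $u=x$ gives
\begin{equation}\label{der}
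 \frac{a'(x)}{P'(x)}=\sum_{y\in X\setminus\{x\}}\frac{v_x+v_y}{x-y}\,.
\end{equation}
Let $x\neq0$. By (\ref{off}), (\ref{diag}) and (\ref{der}),
\[
 (Lv)_x=\frac{a'(x)}{P'(x)}+\ka\,\frac{v_x+\eps v_{-x}}{x}-\frac{Q'(x)}{Q(x)}\,v_x\,.
\]
Since $P'(-x)=-\eps P'(x)$, we have $\eps v_{-x}=-a(-x)/P'(x)$, and (\ref{lemma}) follows.

Let $x=0$, which occurs only in type B. As $\sum_{y\neq0}1/y=0$, formulae (\ref{row0}) and (\ref{der}) give $(Lv)_0=2a'(0)/P'(0)$. This is (\ref{lemma}), because $T_{1/2}\,a(0)=2a'(0)$ and $Q'(0)=0$. $\blacksquare$

\paragraph{Proof of the theorem.} Suppose that $Lv=\la v$ with $v\neq0$ and $\la\neq0$, and let $a\neq0$ be the polynomial (\ref{va}). By the Lemma, $Q\,(T_\ka a-\la a)-Q'a$ vanishes at all nodes. Hence there is a polynomial $b$ such that
\begin{equation}\label{main}
 Q\,(T_\ka a-\la a)-Q'a=Pb\,.
\end{equation}
The leading term on the left is that of $-\la Qa$. Since $\deg a<\deg P$, it follows that
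\begin{equation}\label{deg}
 b\neq0\,,\qquad \deg b<2M\,.
\end{equation}

Let $\mu$ be a zero of $Q$. Evaluating (\ref{main}) at $\mu$ and at $-\mu$, we get
\begin{equation}\label{values}
 a(\mu)=-\frac{P(\mu)}{Q'(\mu)}\,b(\mu)\,,\qquad
 a(-\mu)=\eps\,\frac{P(\mu)}{Q'(\mu)}\,b(-\mu)\,.
\end{equation}
Now differentiate (\ref{main}) at $\mu$. The two terms $Q'a'$ cancel, leaving
\[
 Q'(\mu)\Big(\ka\,\frac{a(\mu)-a(-\mu)}{\mu}-\la a(\mu)\Big)-Q''(\mu)\,a(\mu)
 =P'(\mu)\,b(\mu)+P(\mu)\,b'(\mu)\,.
\]
Substituting (\ref{values}) and dividing by $P(\mu)$, we obtain
\begin{equation}\label{beq}
 \la b(\mu)=b'(\mu)+\ka\,\frac{b(\mu)+\eps b(-\mu)}{\mu}
 +\Big(\frac{P'(\mu)}{P(\mu)}-\frac{Q''(\mu)}{Q'(\mu)}\Big)b(\mu)\,.
\end{equation}
By the Bethe equations (\ref{BEQ}), the right hand side equals
\[
 b'(\mu)-\eps\ka\,\frac{b(\mu)-b(-\mu)}{\mu}=T_{-\eps\ka}\,b(\mu)\,.
\]
Thus the polynomial $T_{-\eps\ka}\,b-\la b$ vanishes at all $2M$ zeros of $Q$. But its leading term is that of $-\la b$, so by (\ref{deg}) it is nonzero and has degree less than $2M$. This is a contradiction. (For $M=0$, (\ref{deg}) is already one.) $\blacksquare$

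\paragraph{Example.} In type B the terms $2/\mu_\ga$ in (\ref{BE}) cancel, and \cite{VZZ} writes the equations without them. The condition $\mu_\ga\neq0$, which keeps the Bethe roots away from the extra site, is then implicit: the dual matrix used there contains $1/\mu_\ga$. It cannot be dropped. For $N=2$, $M=1$ the shortened equation is
\[
 \mu_1\Big(\frac1{\mu_1^2-q_1^2}+\frac1{\mu_1^2-q_2^2}\Big)=0\,.
\]
The Bethe root $\mu_1^2=(q_1^2+q_2^2)/2$ gives $\tr\,L^2=0$, as it should. The spurious solution $\mu_1=0$ gives $\tr\,L^2=-8(q_1^{-2}+q_2^{-2})$.

\section{Conclusion}

The duality for the root systems B, C and D follows from the single polynomial relation (\ref{main}). The root system enters it only through the parity of $P$ and the parameter $\ka$. The proof applies to each solution of the Bethe equations separately, so it needs no genericity of $q_i$ or $\xi$ and no information about the Bethe vectors. It would be interesting to see whether a difference analogue of (\ref{main}) gives an equally short proof for open spin chains.

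\section*{Appendix: the determinant identities}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we let $M\leq N$ and do not impose the Bethe equations. By the Lemma, $L$ is conjugate to an operator $\Lambda$ on the polynomials of degree less than $n$, characterized by
\begin{equation}\label{A1}
 Q\,(T_\ka a-\Lambda a)-Q'a=Pb
\end{equation}
for some polynomial $b$. Necessarily $\deg b<2M$. Define a vector $\beta a\in\mC^{2M}$, indexed by the zeros of $Q$, by
\[
 (\beta a)_\mu=-\frac{a(\mu)}{P(\mu)}=\frac{b(\mu)}{Q'(\mu)}\,.
\]
Repeating the derivation of (\ref{beq}) with (\ref{A1}) in place of (\ref{main}) gives the same equation with $Q'(\mu)\,(\beta\Lambda a)_\mu$ on the left. Divide it by $Q'(\mu)$ and apply (\ref{der}) to the pair $b,Q$ in place of $a,P$. The result is $\beta\Lambda=\widetilde L\beta$, where
\[
 \widetilde L_{\mu\mu}=\frac{\ka}{\mu}+\frac{P'(\mu)}{P(\mu)}-\sum_{\nu\neq\mu}\frac1{\mu-\nu}\,,\qquad
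 \widetilde L_{\mu\nu}=\frac1{\mu-\nu}-\frac{\eps\ka}{\mu}\,\delta_{\nu,-\mu}\quad(\nu\neq\mu)\,.
\]
The map $\beta$ is onto, since $2M\leq n$. Its kernel consists of the products $Qr$ with $\deg r<n-2M$. As $Q$ is even, $T_\ka(Qr)=Q'r+Q\,T_\ka r$, and so $\Lambda(Qr)=Q\,T_\ka r$. Thus $\Lambda$ is nilpotent on the kernel of $\beta$ and acts as $\widetilde L$ on the quotient. Therefore
\begin{equation}\label{A2}
 \det(L-\la I)=(-\la)^{n-2M}\det(\widetilde L-\la I)\,.
\end{equation}
In type B, $\widetilde L$ is the dual matrix $\tilde{\mathcal L}$ of \cite[Section 4]{VZZ}. In types C and D it is $-\tilde{\mathcal L}^T$. This has the same characteristic polynomial as $\tilde{\mathcal L}$, because the relabelling $\mu\mapsto-\mu$ turns $\tilde{\mathcal L}$ into $-\tilde{\mathcal L}$. Hence (\ref{A2}) gives both determinant identities of \cite{VZZ} for $M\leq N$.

\end{document}
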